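\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\diam}{\operatorname{diam}}
\DeclareMathOperator*{\Lim}{Lim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Weak periodicity of tilings in $\Z^2$]{A short proof of the weak periodicity of translational tilings in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tiling, periodicity, dilation lemma}

\begin{document}

\begin{abstract}
Greenfeld and Tao proved that every level one tiling of a periodic subset of $\Z^2$ by a finite tile is weakly periodic, and that this fails at level four. We give a short, self-contained proof of their theorem and of its quantitative form. The main observation is that non-negative one-periodic functions whose sum is an indicator function take at most two values on each coset of an explicit lattice. As a result, the pigeonhole principle can replace both Weyl's theorem on polynomial sequences and the exponential sum estimate of the original proof. We also recover the periodic tiling theorem in $\Z^2$, with the exponent $O(|F|^4)$ in the bound on the period lowered to $|F|^3$.
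\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tilings}
Throughout, $F$ is a finite non-empty subset of $\Z^2$, called the \emph{tile}. Given $E\subset\Z^2$ and an integer $k\geq1$, a set $A\subset\Z^2$ is a \emph{level $k$ tiling of $E$ by $F$} if
$$ \one_F*\one_A=k\one_E,\qquad\text{where}\quad \one_F*g(x)=\sum_{f\in F}g(x-f). $$
When no level is mentioned, $k=1$ is understood. In that case the sets $F+a$, $a\in A$, partition $E$.

\subsection{Periodic and weakly periodic sets}
For a subgroup $\Lambda$ of $\Z^2$, a set or a function is \emph{$\Lambda$-periodic} if all translations by elements of $\Lambda$ preserve it. It is \emph{periodic} if it is $\ell\Z^2$-periodic for some $\ell\geq1$, and \emph{one-periodic} if it is $\langle h\rangle$-periodic for some non-zero $h\in\Z^2$. A finite disjoint union of one-periodic sets is called \emph{weakly periodic}.

\subsection{Earlier work}
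Tilings of $\Z$ are always periodic, by a pigeonhole argument of Newman \cite{N}. Tilings of $\Z^2$ are not, since the columns of a tiling by $\{0,1\}^2$ can be slid independently. The periodic tiling conjecture \cite{LW} predicts only that a set which tiles has at least one periodic tiling. Bhattacharya \cite{BH} proved this in $\Z^2$ by means of ergodic theory; it is false in high dimensions \cite{GT24}. Greenfeld and Tao \cite{GT21} then determined the structure of \emph{every} level one tiling in $\Z^2$, and obtained polynomial bounds on the periods. Their methods have been extended to joint tilings \cite{MSS,TZ} and to higher levels \cite{GT25}; see \cite{G} for a survey. The arguments of \cite{BH,GT21,MSS,GT25,TZ} all pass through the equidistribution theory of polynomials modulo $1$.

\subsection{Results}
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.3]{GT21}.

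\begin{thm}[Greenfeld--Tao]\label{main}\
\begin{enumerate}
\item[(i)] Every level one tiling of a periodic subset of $\Z^2$ by a finite tile is weakly periodic.
\item[(ii)] Some tile with eight elements has a level $4$ tiling of $\Z^2$ that is not weakly periodic.
\end{enumerate}
\end{thm}

Part (i) is trivial for $|F|=1$. Otherwise we translate $F$ so that it contains $0$, and the claim follows from the next statement, since a lattice has finitely many cosets.

\begin{thm}[Weak periodicity with bounds]\label{quant}
Suppose that $0\in F$ and $n\coloneqq|F|\geq2$, and put $D\coloneqq\diam(F)$. Let $w_1,\dots,w_m$ be primitive vectors, one on each line through $0$ that meets $F\setminus\{0\}$. There is a positive integer
$$ L\leq n!\,(2^n)!\,D^{(n-1)^2}, $$
depending only on $F$, with the following property. If $A$ is a tiling of an $\ell\Z^2$-periodic set by $F$, and $C$ is a coset of $\ell L\Z^2$, then $A\cap C$ is $\langle \ell Lw_j\rangle$-periodic for some $j$.
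\end{thm}

This contains the quantitative result \cite[Theorem 1.4]{GT21}. That result asserts $\langle\ell Lh_j\rangle$-periodicity on each coset of a lattice $\Lambda\subset\ell\Z^2$, where $\Lambda$, $L$ and the pairwise non-parallel vectors $h_j$ do not depend on $A$, each $h_j$ is an integer multiple of an element of $F\setminus\{0\}$, and
$$ [\ell\Z^2:\Lambda]\ll_n D^{2(n-1)^2},\qquad L\ll_n D^{n(n-1)},\qquad \|h_j\|\leq D^{n-1}. $$
To obtain it, take $\Lambda=\ell L\Z^2$ and let $h_j$ be any element of $F\setminus\{0\}$ parallel to $w_j$.

We also include a short derivation of \cite[Theorem 1.5]{GT21}, where the exponent below is $O(n^4)$.

\begin{thm}[Periodic tilings with bounds]\label{ptc}
Let $n\coloneqq|F|\geq2$ and $D\coloneqq\diam(F)$. If an $\ell\Z^2$-periodic set $E$ has a tiling by $F$, then it has one that is $\ell L'\Z^2$-periodic for some positive integer $L'\ll_n D^{n^3}$.
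\end{thm}

We now describe the proof of Theorem \ref{quant} and its sources. We start, as in \cite{GT21}, from a decomposition
$$ \one_{E\setminus A}=\varphi_1+\dots+\varphi_m $$
in which $\varphi_j$ is non-negative and periodic in the direction $w_j$. In \cite{GT21} one next shows that each $\varphi_j$ is a polynomial modulo $1$ along suitable lines. Weyl's theorem, an approximation by trigonometric polynomials and Stechkin's bound for complete exponential sums are then used to show that these polynomials are rational, with bounded denominators.

We use instead the identity $\varphi_i\one_{E\setminus A}=\varphi_i$. Averaged in the direction $w_i$, it becomes
\begin{equation}\label{key}
\varphi_i\,(\varphi_i-\lambda_i)=0
\end{equation}
for a \emph{periodic} function $\lambda_i$. So $\varphi_i$ has at most two values on each coset of a lattice. A two-valued sequence that obeys a recurrence is periodic by Newman's argument, and the period is automatically bounded. Thus no equidistribution is needed for Theorems \ref{main}(i), \ref{quant} and \ref{ptc}.

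The identity \eqref{key} and its use are the contribution of this note; we have not found them in the literature. The remaining ingredients are known, and we reprove all of them. The dilation lemma goes back to \cite{T,Sz,KS,BH}, and the decomposition is \cite[Theorem 1.7]{GT21}; a similar averaging appears in \cite{Sb}. Differencing modulo $1$ comes from \cite[Lemma 4.3]{BH}, and Step 2 of Proposition \ref{rigid} is a special case of \cite[Proposition 4.1(iii)]{GT21}. The averaging operators are those of \cite{GT25}. Averaging in the direction of one component in order to control the others also occurs in \cite[Theorem 4.1]{G} and in \cite[Lemmas 2.3 and 3.3]{TZ}, which builds on \cite[Section 8]{GT25}. Sections \ref{example-sec} and \ref{periodic-sec} are shortened variants of Sections 2 and 5 of \cite{GT21}.

\subsection{Organization}
Section \ref{example-sec} proves Theorem \ref{main}(ii) and is independent of the later sections. Section \ref{dilation-sec} derives the decomposition. Section \ref{weak-sec} contains the new argument and completes the proofs of Theorems \ref{quant} and \ref{main}(i). Theorem \ref{ptc} is proved in Section \ref{periodic-sec}.

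\subsection{Notation}
We write $X\ll_nY$ if $|X|\leq C_nY$ with $C_n$ depending only on $n$. We put $rF\coloneqq\{rf:f\in F\}$, $\delta_h\coloneqq\one_{\{h\}}$ and $\Delta_hg(x)\coloneqq g(x)-g(x-h)$. A non-zero vector is \emph{primitive} if its coordinates are coprime. The determinant $u\wedge v$ of $u,v\in\Z^2$ satisfies $|u\wedge v|\leq\|u\|\|v\|$, and Cramer's rule gives
\begin{equation}\label{cramer}
(u\wedge v)\Z^2\subset\langle u,v\rangle,
\end{equation}
where $\langle u,v\rangle$ is the group generated by $u$ and $v$.

Fix a Banach limit $\Lim$, that is, a positive, shift-invariant linear functional on bounded real sequences $(s_t)_{t\geq0}$ with $\Lim 1=1$. For $v\in\Z^2$ and bounded $g\colon\Z^2\to\R$, let
$$ \pi_vg(x)\coloneqq\Lim_{t}\,g(x-tv). $$
The operator $\pi_v$ is linear and preserves non-negativity. The following two properties are immediate from the definition.
\begin{enumerate}
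\item[(A1)] The function $\pi_vg$ is $\langle v\rangle$-periodic, and it retains every period of $g$.
\item[(A2)] If $g$ is $\langle v\rangle$-periodic, then $\pi_vg=g$, and $\pi_v(gg')=g\,\pi_vg'$ for every bounded $g'$.
\end{enumerate}

\section{An example at level four}\label{example-sec}

In this section we prove Theorem \ref{main}(ii). As in \cite[Section 2]{GT21}, we multiply a ``carry'' function (see also \cite{KS}) by a sign pattern. With our choice of tile the sign pattern is just $(-1)^x$, and failure of weak periodicity can be detected at a single point.

Let $a_1=(1,0)$, $a_2=(1,1)$, $a_3=(1,-1)$, and
$$ F\coloneqq\{0,a_1\}+\{0,a_2\}+\{0,a_3\}=\{(0,0),(1,0),(1,\pm1),(2,0),(2,\pm1),(3,0)\}. $$
The eight sums are distinct, so $\one_F=(\delta_0+\delta_{a_1})*(\delta_0+\delta_{a_2})*(\delta_0+\delta_{a_3})$. Each $a_i$ has odd first coordinate. Hence, for every function $g=g(x,y)$,
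\begin{equation}\label{twist}
\one_F*\big((-1)^xg\big)=(-1)^x\Delta_{a_1}\Delta_{a_2}\Delta_{a_3}g.
\end{equation}
Put $\alpha\coloneqq\sqrt2$ and, with $\{\cdot\}$ denoting the fractional part,
$$ g_1\coloneqq\{2\alpha y\},\qquad g_2\coloneqq\{\alpha(x-y)\},\qquad g_3\coloneqq1-\{\alpha(x+y)\},\qquad \kappa\coloneqq g_1+g_2+g_3-1. $$
The function $\kappa$ has the form $\{s\}+\{s'\}-\{s+s'\}$, so its values lie in $\{0,1\}$. We may therefore define $A\subset\Z^2$ by
$$ \one_A\coloneqq\tfrac12+(-1)^x\big(\kappa-\tfrac12\big). $$
Since $\Delta_{a_i}g_i=0$ for each $i$, \eqref{twist} gives $\one_F*\one_A=|F|/2=4$.

At $z\coloneqq(0,1)$ we have $g_1=2\sqrt2-2$ and $g_2=g_3=2-\sqrt2$, so $\kappa(z)=1$ and $z\in A$. If $A$ were weakly periodic, it would contain $z+\langle h\rangle$ for some $h\neq0$. After doubling $h$, the coordinate $x$ is even on this progression, and so $\kappa=1$ on it.

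Now average over $z+th$, $1\leq t\leq T$, and let $T\to\infty$. If $h$ is not parallel to $a_i$, then $g_i$ has mean $1/2$, because the multiples of an irrational number are uniformly distributed modulo $1$. This applies to at least two indices $i$. If $h$ is parallel to $a_i$, then $g_i$ has mean $g_i(z)<1$. So the mean of $\kappa$ is strictly less than $\frac12+\frac12+1-1=1$, a contradiction. \qed

\section{Dilation and decomposition}\label{dilation-sec}

From now on $F,n,D,w_1,\dots,w_m$ are as in Theorem \ref{quant}, so that $m\leq n-1$ and $\|w_j\|\leq D$. We fix a tiling $A$ of an $\ell\Z^2$-periodic set $E$ by $F$, and set $q\coloneqq\ell\,n!$.

\begin{lem}[Dilation]\label{dilation}
For every positive integer $r\equiv1\pmod q$, we have $\one_{rF}*\one_A=\one_E$.
\end{lem}

\begin{proof}
For any $r\geq1$, the function $g_r\coloneqq\one_{rF}*\one_A$ has values in $\{0,\dots,n\}$. If $p$ is prime, the Frobenius identity shows that the $p$-fold convolution power $\one_{rF}^{*p}$ is congruent to $\one_{prF}$ modulo $p$. Thus
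$$ g_{pr}\equiv\one_{rF}^{*(p-1)}*g_r\pmod p. $$
When $p>n$ this congruence determines $g_{pr}$, so if $g_r$ is $\ell\Z^2$-periodic then so is $g_{pr}$.

Now let $r\equiv1\pmod q$. All prime factors of $r$ exceed $n$, and $g_1=\one_E$, so $g_r$ is $\ell\Z^2$-periodic. Sum the identity
$$ g_r-g_1=\sum_{f\in F}(\delta_{rf}-\delta_f)*\one_A $$
over the box $x+\ell\{1,\dots,T\}^2$. The left side gives $T^2(g_r-g_1)(x)$. Since $rf-f\in\ell\Z^2$, only boundary terms survive on the right, and they contribute $O(T)$. Letting $T\to\infty$ yields $g_r=g_1$.
\end{proof}

Each $f\in F\setminus\{0\}$ equals $\pm c_fw_j$ for some $j$ and some integer $1\leq c_f\leq D$. Let $c\leq D^{n-1}$ be the product of all the $c_f$.

\begin{lem}[Decomposition]\label{decomp}
There are $\langle qcw_j\rangle$-periodic functions $\varphi_j\colon\Z^2\to[0,\infty)$ such that
$$ \one_E-\one_A=\varphi_1+\dots+\varphi_m. $$
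\end{lem}

\begin{proof}
Lemma \ref{dilation} with $r=1+tq$, $t\geq0$, reads
$$ \one_E(x)-\one_A(x)=\sum_{f\in F\setminus\{0\}}\one_A(x-f-tqf). $$
Apply $\Lim_t$, and let $\varphi_j$ be the sum of the functions $\delta_f*\pi_{qf}\one_A$ over those $f\neq0$ that are parallel to $w_j$. By (A1) each such function is $\langle qf\rangle$-periodic, and $qcw_j\in\langle qf\rangle$.
\end{proof}

\section{Weak periodicity at level one}\label{weak-sec}

As $0\in F$, we have $A\subset E$, so the sum in Lemma \ref{decomp} is an indicator function. We need no further information about the tiling.

\begin{prop}[One-periodic summands of an indicator function]\label{rigid}
Let $v_1,\dots,v_m\in\Z^2$, and let $\Lambda$ be a subgroup of $\Z^2$ contained in $\langle v_i,v_j\rangle$ for all $i\neq j$. For each $j$ let $\varphi_j\colon\Z^2\to[0,\infty)$ be $\langle v_j\rangle$-periodic, and suppose that $S\coloneqq\varphi_1+\dots+\varphi_m$ has values in $\{0,1\}$. Put $Q\coloneqq(2^m)!$. Then on each coset $C$ of $\Lambda$, either
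\begin{enumerate}
\item[(a)] all the $\varphi_j$ vanish, with at most one exception; or
\item[(b)] all the $\varphi_j$ are $Q\Lambda$-periodic.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $m\geq2$. Note that $0\leq\varphi_j\leq1$.

\emph{Step 1: each $\varphi_i$ takes at most two values on $C$.}
Wherever $\varphi_i>0$ we have $S=1$, so $\varphi_iS=\varphi_i$. Applying $\pi_{v_i}$ and using (A2), we get
$$ \varphi_i\Big(\varphi_i+\sum_{j\neq i}\pi_{v_i}\varphi_j\Big)=\varphi_i. $$
This is \eqref{key} with $\lambda_i\coloneqq1-\sum_{j\neq i}\pi_{v_i}\varphi_j$. By (A1), $\pi_{v_i}\varphi_j$ is $\langle v_i,v_j\rangle$-periodic. Hence $\lambda_i$ is constant on $C$, and on $C$ the function $\varphi_i$ can only equal $0$ or this constant.

\emph{Step 2: if $\varphi_i(x)=1$ for some $i$ and some $x\in C$, then \textup{(a)} holds.}
Let $y\in C$ and $j\neq i$. Since $y-x\in\langle v_i,v_j\rangle$, the sets $x+\langle v_i\rangle$ and $y+\langle v_j\rangle$ have a common point $z$. Then
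$$ 1+\varphi_j(y)=\varphi_i(z)+\varphi_j(z)\leq1, $$
so $\varphi_j(y)=0$.

\emph{Step 3: if $\varphi_i<1$ on $C$ for every $i$, then \textup{(b)} holds.}
Fix $i$, $x\in C$ and $e\in\Lambda$. For each $j\neq i$, choose $u_j\in\langle v_j\rangle$ with $e-u_j\in\langle v_i\rangle$. The operator $\Delta_{u_j}$ kills $\varphi_j$, and it agrees with $\Delta_e$ on $\langle v_i\rangle$-periodic functions. Therefore
$$ \Delta_e^{m-1}\varphi_i=\Big(\prod_{j\neq i}\Delta_{u_j}\Big)S, $$
which is integer-valued. In terms of $s_t\coloneqq\varphi_i(x+te)\in[0,1)$, this says that
$$ s_t-\binom{m-1}{1}s_{t-1}+\dots+(-1)^{m-1}s_{t-m+1}\in\Z\qquad\text{for all }t\in\Z. $$
So any block of $m-1$ consecutive terms determines the next term and the previous one, by a rule independent of its position. By Step 1 there are at most $2^{m-1}$ different blocks. Some block thus recurs within distance $2^{m-1}$, and this distance is a period of the whole sequence. It divides $Q$, whence $\varphi_i(x+Qe)=\varphi_i(x)$.
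\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Set
$$ N\coloneqq\prod_{i<j}|w_i\wedge w_j|,\qquad L\coloneqq n!\,cNQ, $$
with $Q=(2^m)!$ and with $N=1$ if $m=1$. The integer $L$ depends only on $F$. It obeys the stated bound because $c\leq D^{n-1}$ and $N\leq D^{(n-1)(n-2)}$.

By \eqref{cramer}, Proposition \ref{rigid} applies to the functions of Lemma \ref{decomp}, with $v_j=qcw_j$ and $\Lambda=qcN\Z^2$. Note that $Q\Lambda=\ell L\Z^2$. Let $C$ be a coset of $\Lambda$; then $\one_E$ is constant on $C$. In case (a), we have $\one_A=\one_E-\varphi_j$ on $C$ for some $j$. Since $\ell Lw_j\in\Lambda\cap\langle v_j\rangle$, the set $A\cap C$ is $\langle\ell Lw_j\rangle$-periodic. In case (b), $A\cap C$ is even $\ell L\Z^2$-periodic. In both cases, $\langle\ell Lw_j\rangle$-periodicity passes to the intersection of $A$ with each coset of $\ell L\Z^2$ inside $C$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

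\begin{remark}
Alternative (b) cannot be omitted. The functions $\frac12\one_{\{x\text{ odd}\}}$, $\frac12\one_{\{y\text{ odd}\}}$ and $\frac12\one_{\{x+y\text{ odd}\}}$ satisfy the hypotheses with $\Lambda=\Z^2$, as their sum is the indicator function of $\Z^2\setminus2\Z^2$. One can also see why the level matters. For a level $k$ tiling of $\Z^2$, the corresponding sum is $S=k-\one_A$. When $k\geq2$, the positivity of $\varphi_i$ at a point no longer determines the value of $S$ there, and Step 1 fails.
\end{remark}

\section{From weakly periodic tilings to periodic tilings}\label{periodic-sec}

We now prove Theorem \ref{ptc}. After a translation we may assume that $0\in F$, and we keep the notation above. Put $M\coloneqq\ell L$, which is a multiple of $q$. Grouping the cosets in Theorem \ref{quant} by direction gives a partition $A=A_1\uplus\dots\uplus A_m$ in which $A_j$ is $\langle Mw_j\rangle$-periodic.

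Let $P$ be the product of the non-zero numbers $|w_j\wedge(f-f')|$, taken over all $j$ and all unordered pairs $\{f,f'\}\subset F$. Then $P\leq D^{n(n-1)^2}$. Taking $f'=0$ shows that $w_i\wedge w_j$ divides $P$ whenever $i\neq j$. Put $R\coloneqq MP$. The next lemma merges the slicing lemma \cite[Lemma 5.1]{GT21} with the first step of \cite[Theorem 5.4]{GT21}.

\begin{lem}[Slices]\label{slice}
Let $1\leq j\leq m$, $f_0\in F$ and $G\coloneqq F\cap(f_0+\langle w_j\rangle)$. Then $\one_G*\one_{A_j}$ is $R\Z^2$-periodic.
\end{lem}

\begin{proof}
Evaluate Lemma \ref{dilation}, with $r=1+tM$, at the point $x+tMf_0$. Since $E$ is $M\Z^2$-periodic, this gives
$$ \one_E(x)=\sum_{i=1}^m\sum_{f\in F}\one_{A_i}\big(x-f-tM(f-f_0)\big). $$
Applying $\Lim_t$ and then $\pi_{Mw_j}$, we obtain
$$ \one_E=\sum_{i=1}^m\sum_{f\in F}\delta_f*\pi_{Mw_j}\pi_{M(f-f_0)}\one_{A_i}. $$
By (A2), the terms with $i=j$ and $f\in G$ add up to $\one_G*\one_{A_j}$. By (A1), a term with $i\neq j$ is $\langle Mw_j,Mw_i\rangle$-periodic, and a term with $f\notin G$ is $\langle Mw_j,M(f-f_0)\rangle$-periodic. In the latter case $w_j\wedge(f-f_0)\neq0$, because $w_j$ is primitive. By \eqref{cramer}, all these other terms are $R\Z^2$-periodic, and so is $\one_E$.
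\end{proof}

\begin{proof}[Proof of Theorem \ref{ptc}]
We replace each $A_j$ by the periodic extension of a strip, as suggested in \cite[Section 2]{GT25}. Fix $j$, and change coordinates by an element of $\mathrm{SL}_2(\Z)$ so that $w_j=(1,0)$. This preserves $R\Z^2$, and the sets $G$ in Lemma \ref{slice} become the non-empty rows of $F$. For $y\in\Z$, let $\bar y\in\{0,\dots,R-1\}$ be its residue modulo $R$. The set
$$ A_j'\coloneqq\{(x,y):(x,\bar y)\in A_j\} $$
is $R\Z^2$-periodic. If $G$ is the row of $F$ at height $b$, then
$$ \one_G*\one_{A_j'}(x,y+b)=\one_G*\one_{A_j}(x,\bar y+b)=\one_G*\one_{A_j}(x,y+b), $$
by the definition of $A_j'$ and by Lemma \ref{slice}, respectively. Summing over the rows gives $\one_F*\one_{A_j'}=\one_F*\one_{A_j}$.

Return to the original coordinates and sum over $j$, to get $\one_F*\sum_j\one_{A_j'}=\one_E$. The right side is at most $1$, so the sets $A_j'$ are disjoint, and their union is an $R\Z^2$-periodic tiling of $E$ by $F$. Finally, $R=\ell LP$ and $LP\ll_nD^{(n+1)(n-1)^2}\leq D^{n^3}$.
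\end{proof}

\end{document}
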